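\documentclass[10pt]{amsart}
\usepackage{amssymb,tikz,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Resolvent estimates on the critical lines]{Sharp resolvent estimates on the critical lines\\ and at the edge of the uniform range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the $L^p$--$L^q$ norm of $(-\Delta-z)^{-1}$ on $\R^d$ depends on $z$. On the two edges of the uniform boundedness range where uniformity fails, we show that the norm grows exactly like the power $\frac{d-1}{2d}$ of a logarithm. At the critical corner we replace the known restricted weak type bound by a weak type bound. We also prove that the Bochner--Riesz conjecture implies the whole resolvent conjecture of Kwon and Lee, with no loss on the critical lines. Combined with the recently announced proof of the Bochner--Riesz conjecture, this determines the norm for all $p<q$ in every dimension. Corresponding results are obtained for Bochner--Riesz operators of negative order and for fractional Laplacians.
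\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\ge2$ and $z\in\C\setminus[0,\infty)$. The subject of this paper is the best constant $\|(-\Delta-z)^{-1}\|_{p\to q}$ in the inequality
\[
\|(-\Delta-z)^{-1}f\|_{L^q(\R^d)}\le C_z\|f\|_{L^p(\R^d)},
\]
regarded as a function of $z$. By \cite[Proposition 1.1]{KL} it is finite exactly when $(1/p,1/q)$ belongs to
\[
\mathcal R_0=\big\{(x,y)\in[0,1]^2:0\le x-y\le\tfrac2d\big\}\setminus\big\{(1,\tfrac{d-2}d),(\tfrac2d,0)\big\}.
\]
We keep the notation of Kwon and Lee \cite{KL}. Thus $(x,y)'=(1-y,1-x)$, square brackets denote convex hulls, a round bracket removes an endpoint of a segment, and
\[
B=\Big(\frac{d+1}{2d},\frac{(d-1)^2}{2d(d+1)}\Big),\quad
D=\Big(\frac{d-1}{2d},\frac{d-1}{2d}\Big),\quad
E=\Big(\frac{d+1}{2d},0\Big),\quad H=\Big(\frac12,\frac12\Big).
\]
The \emph{critical line} $y=\frac{d-1}{d+1}(1-x)$ passes, in this order, through $D$, the Stein--Tomas point $S=(\frac12,\frac{d-1}{2(d+1)})$, $B$ and $(1,0)$. Put
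\begin{align*}
\mathcal R_1&=\big\{(x,y)\in\mathcal R_0: x-y\ge\tfrac2{d+1},\ x>\tfrac{d+1}{2d},\ y<\tfrac{d-1}{2d}\big\},\\
\mathcal R_2&=\{H\}\cup\big([B,D,D',B']\setminus([B,B']\cup[D,D'])\big),\\
\mathcal R_3&=\big\{(x,y)\in\mathcal R_0: y<\tfrac{d-1}{d+1}(1-x),\ x<\tfrac{d+1}{2d}\big\}.
\end{align*}
The part of $\mathcal R_0$ not covered by these sets and $\mathcal R_3'$ consists of $[D,D']\setminus\{H\}$ and of the edges
\[
\mathcal E=([B,E]\cup[B',E'])\cap\mathcal R_0 .
\]
See Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]\scriptsize
\draw[<->] (0,12.7)node[above]{$1/q$}--(0,0)--(12.7,0)node[right]{$1/p$};
\draw (0,12)--(12,12)--(12,0);
\draw (0,0)--(4,4); \draw (8,8)--(12,12); \draw[dotted] (4,4)--(8,8);
\draw (4,4)node[above left]{$D$}--(8,2)node[above]{$B$}--(10,4)node[left]{$B'$}--(8,8)node[above left]{$D'$};
\draw (8,0)--(12,4);
\draw[very thick] (8,2)--(8,0)node[below]{$E$};
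\draw[very thick] (10,4)--(12,4)node[right]{$E'$};
\fill (6,6) circle (0.1) node[above left]{$H$};
\fill (6,3) circle (0.1) node[below]{$S$};
\draw (7.3,4.7)node{$\mathcal R_2$} (4,1.4)node{$\mathcal R_3$}
 (10.6,8)node{$\mathcal R_3'$} (9.5,2.5)node{$\mathcal R_1$};
\end{tikzpicture}
\caption{The regions for $d=3$. The edges $\mathcal E$ are drawn thick.}\label{fig}
\end{figure}

\subsection*{Earlier results and the conjecture of Kwon and Lee}
The norm is bounded uniformly on $|z|=1$ precisely for $(1/p,1/q)\in\mathcal R_1$. This goes back to Kenig, Ruiz and Sogge \cite{KRS} and to Guti\'errez \cite{Gu}, who also proved restricted weak type bounds at $B$ and $B'$; see \cite{KL} for $d=2$. To describe the behavior elsewhere, set
\begin{gather*}
\gamma_{p,q}=\max\Big\{0,\ 1-\frac{d+1}2\Big(\frac1p-\frac1q\Big),\ \frac{d+1}2-\frac dp,\ \frac dq-\frac{d-1}2\Big\},\\
\Lambda(z)=\frac{|z|}{\dist(z,[0,\infty))},\qquad
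\kappa_{p,q}(z)=|z|^{-1+\frac d2(\frac1p-\frac1q)}\Lambda(z)^{\gamma_{p,q}}.
\end{gather*}

\begin{conj}[\cite{KL}]\label{conj}
If $(1/p,1/q)\in\mathcal R_2\cup\mathcal R_3\cup\mathcal R_3'$, then, uniformly in $z$,
\begin{equation}\label{sharp}
\|(-\Delta-z)^{-1}\|_{p\to q}\approx\kappa_{p,q}(z).
\end{equation}
\end{conj}

The lower bound is \cite[Proposition 1.3]{KL}. The main result of that paper, \cite[Theorem 1.4]{KL}, gives the upper bound when $d=2$. For $d\ge3$ it gives the upper bound outside two triangles, which contain the parts of $(D,B)$ and $(D',B')$ nearest to the diagonal. It also contains weak type bounds on $(B',E']\cap\mathcal R_0$, but does not address the strong type norm on $\mathcal E$.

Gao, Li and Wang \cite{GLW} enlarged the range on the diagonal and related Conjecture \ref{conj}, away from $(D,B)\cup(D',B')$, to a conjecture on oscillatory integrals. Gao, Wu and Xi \cite{GWX} proved estimates for oscillatory integrals and spectral projectors on a longer part of the critical line, with an $\e$-loss. Most recently, He and Sikora \cite{HS} deduced the case $p=q$ of Conjecture \ref{conj} from the Bochner--Riesz conjecture. They also showed that \eqref{sharp} is false on $[D,D']\setminus\{H\}$, and found the correct growth there for $d=2$.

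\subsection*{Sharp estimates on the edges}
Our first result is unconditional. Note that $\gamma_{p,q}=0$ on $\mathcal E$.

\begin{thm}\label{edge}
Let $d\ge2$ and $(1/p,1/q)\in\mathcal E$. Then, uniformly in $z\in\C\setminus[0,\infty)$,
\begin{equation}\label{log}
\|(-\Delta-z)^{-1}\|_{p\to q}\approx|z|^{-1+\frac d2(\frac1p-\frac1q)}\big(1+\log\Lambda(z)\big)^{\frac{d-1}{2d}}.
\end{equation}
Moreover,
\begin{align}
\|(-\Delta-z)^{-1}f\|_{q}&\lesssim|z|^{-\frac1{d+1}}\|f\|_{p,1}&&\text{if }(1/p,1/q)=B,\label{atB}\\
\|(-\Delta-z)^{-1}f\|_{q,\infty}&\lesssim|z|^{-\frac1{d+1}}\|f\|_{p}&&\text{if }(1/p,1/q)=B'.\label{atB'}
\end{align}
\end{thm}

The bounds \eqref{atB} and \eqref{atB'} improve the $L^{p,1}$--$L^{q,\infty}$ bounds of \cite{Gu,KL}. The corners are also the delicate case of \eqref{log}. Two necessary conditions for uniform boundedness become critical there, and yet no additional logarithm appears.

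\subsection*{Sharp estimates on the critical lines}
Let $\mathcal B^\alpha$ be the Bochner--Riesz operator, with multiplier $(1-|\xi|^2)_+^\alpha/\Gamma(1+\alpha)$ continued analytically in $\alpha$, and put
\[
\mu(p)=\frac{d-1}2-\frac dp.
\]

\begin{defn}
A point $X_0=(1/p_0,1/q_0)\in[D,S)$ is called \emph{admissible} if $\mathcal B^\alpha$ is bounded from $L^{p_0}$ to $L^{q_0}$ for every $\alpha>\mu(p_0)$.
\end{defn}

The Bochner--Riesz conjecture is the statement that $D$ is admissible. Admissibility yields \eqref{sharp} at $X_0$ only up to a factor $\Lambda(z)^\e$, and at $D$ some loss is unavoidable by \cite{HS}. Interpolation spreads this loss over the critical line and the adjacent part of $\mathcal R_2$. We show that it can be removed.

\begin{thm}\label{main}
Let $d\ge2$, let $X_0$ be admissible, and set
\[
\mathcal U=\big\{(x,y):0\le y\le x<\tfrac{d+1}{2d},\ y\le\tfrac{d-1}{d+1}(1-x),\ y<\tfrac1{q_0}\big\},\qquad
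\mathcal V=\bigcup_{X\in(X_0,B)}[H,X,X'].
\]
Then \eqref{sharp} holds on $(\mathcal U\cup\mathcal U'\cup\mathcal V)\cap\mathcal R_0$. In particular, the Bochner--Riesz conjecture in $\R^d$ implies Conjecture \ref{conj} in $\R^d$.
\end{thm}

The recent preprint \cite[Theorem 1.1]{OA} establishes the local smoothing estimate
\[
\|e^{it\sqrt{-\Delta}}f\|_{L^p(\R^d\times[1,2])}\lesssim_\e\|(1-\Delta)^{\e}f\|_p,\qquad p=\tfrac{2d}{d-1},\quad\e>0,
\]
for all $d\ge2$. By Sogge's observation \cite{So}, this implies the Bochner--Riesz conjecture; for $d=3$ see also \cite{OA3}. Taking this result as an input, we obtain the following from Theorems \ref{edge} and \ref{main} and the uniform estimates on $\mathcal R_1$.

\begin{cor}\label{full}
Conjecture \ref{conj} is true in every dimension. Consequently, for every $(1/p,1/q)\in\mathcal R_0$ with $p<q$,
\[
\|(-\Delta-z)^{-1}\|_{p\to q}\approx
\begin{cases}
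\kappa_{p,q}(z)\,(1+\log\Lambda(z))^{\frac{d-1}{2d}}&\text{if }(1/p,1/q)\in\mathcal E,\\
\kappa_{p,q}(z)&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{rem}
The preprints \cite{OA,OA3} are used only to know that $D$ is admissible when $d\ge3$. None of the theorems proved below depends on them. For $d=2$, Theorem \ref{edge} together with \cite{KL,HS} settles every pair in $\mathcal R_0$. For $d\ge3$ we do not determine the growth on $[D,D']\setminus\{H\}$, and this is the only case that remains.
\end{rem}

\subsection*{Bochner--Riesz operators of negative order}
For $0<\alpha<\frac{d+1}2$ let $Q_\alpha$ be the point of the critical line with $\mu(p)=-\alpha$, and let
\[
\mathcal P_\alpha=\big\{(x,y)\in[0,1]^2:x-y\ge\tfrac{2\alpha}{d+1},\ x>\tfrac{d-1}{2d}+\tfrac\alpha d,\ y<\tfrac{d+1}{2d}-\tfrac\alpha d\big\}.
\]
B\"orjeson \cite{Bo} showed that $\mathcal B^{-\alpha}$ can map $L^p$ to $L^q$ only if $(1/p,1/q)\in\mathcal P_\alpha$, and the converse is conjectured. It was proved by Bak \cite{Bak} for $d=2$, and for $d\ge3$ when $\alpha$ exceeds a positive threshold \cite{CKLS,KL}. Restricted weak type bounds at $Q_\alpha$ and $Q_\alpha'$ are found in \cite{Gu2,CKLS,KL}.

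\begin{thm}\label{neg}
Let $X_0$ be admissible or let $X_0=S$, and suppose $-\mu(p_0)<\alpha<\frac{d+1}2$. Then $\mathcal B^{-\alpha}$ maps $L^{p,1}$ to $L^q$ at $Q_\alpha$, $L^p$ to $L^{q,\infty}$ at $Q_\alpha'$, and $L^p$ to $L^q$ on $\mathcal P_\alpha$.
\end{thm}

The improved corner estimates are therefore unconditional for $\alpha>1/2$ and, by \cite{CS}, for all $\alpha>0$ in the plane. With \cite{OA} the theorem covers all $0<\alpha<\frac{d+1}2$ in all dimensions, which settles \cite[Conjecture 2]{KL}.

\subsection*{The methods}
Theorem \ref{edge} rests on a general inequality for sums of operators whose kernels live on dyadic annuli (Proposition \ref{sum}). Its proof uses $p<q$ in the way that the lemma of Christ and Kiselev \cite{CK} does.

For Theorem \ref{main} we use the bilinear scheme of \cite{TVV}, in the form given to it in \cite{CKLS,KL}. The scheme requires loss-free bounds which are uniform over all parabolic rescalings of the sphere. In \cite{KL} the uniformity was part of the input, whereas our hypothesis concerns the sphere alone and has a loss. We recover uniformity by comparing very small caps with a cap of polynomial size, and then adapt Tao's $\e$-removal argument \cite{T99}. Chung \cite{Ch} has followed this route for the extension operator of the sphere, and he traces the comparison of caps to \cite{OA}. The additional step needed for multipliers is Lemma \ref{sparse}.

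\subsubsection*{Organization of this paper}
Section \ref{sec:loc} contains the estimates at a single scale. The main one, Proposition \ref{key}, is proved in Section \ref{sec:key}. In Section \ref{sec:sum} we sum over the scales. The upper bounds in our theorems are derived in Section \ref{sec:upper}, and the lower bound in \eqref{log} in Section \ref{sec:lower}. Section \ref{sec:frac} treats fractional Laplacians. Section \ref{sec:key} is not needed for Theorem \ref{edge}.

\subsubsection*{Notations}
We write $\F f=\widehat f=\int e^{-ix\cdot\xi}f(x)dx$, $m(D)f=\F^{-1}(m\widehat f\,)$, and $\xi=(\xi',\xi_d)$. The norm of the Lorentz space $L^{p,r}$ is $\|\cdot\|_{p,r}$, and $B_d(x,r)$ is an open ball. Implicit constants may depend on $d$, the exponents, $\e$, and fixed cutoff functions. When an estimate involves a function $\phi\in\mathcal S(\R)$, it is understood to be uniform for $\phi$ in bounded subsets of $\mathcal S(\R)$.

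\section{Estimates for frequencies near the sphere}\label{sec:loc}

Fix $\chi\in C_0^\infty((1/2,2))$ with $\chi=1$ on $[3/4,3/2]$. For $R\ge1$ and $\phi\in\mathcal S(\R)$ let
\[
M_R[\phi]=\chi(|D|^2)\,\phi\big(R(|D|^2-1)\big).
\]
We are interested in the estimate
\begin{equation}\label{single}
\|M_R[\phi]\|_{p\to q}\lesssim R^{\mu(p)}.
\end{equation}
The critical line is the zero set of
\begin{equation}\label{sigma}
\sigma(p,q)=\frac{d-1}{p'}-\frac{d+1}q=(d+1)\Big(\frac1p-\frac1q\Big)+2\mu(p).
\end{equation}

\begin{prop}\label{key}
If $X_0$ is admissible, then \eqref{single} holds for $(1/p,1/q)\in(X_0,S)$.
\end{prop}

The proof occupies the next section. Here we record the consequences that we need. Let $\mathcal S_\circ$ be the set of $\phi\in\mathcal S(\R)$ with $\supp\widehat\phi\subset\{1/2\le|t|\le2\}$. The next lemma is standard; compare \cite[Lemma 4.2]{KL}.

\begin{lem}\label{kernel}
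Let $\phi\in\mathcal S_\circ$. The kernel $K$ of $M_R[\phi]$ satisfies $\|K\|_\infty\lesssim R^{-\frac{d+1}2}$. For every $N$ we have $|K(x)|\lesssim_N(R+|x|)^{-N}$ unless $R/8\le|x|\le8R$.
\end{lem}

\begin{proof}
Up to a constant, $K(x)$ equals $\int\widehat\phi(t)e^{-iRt}\int e^{i(x\cdot\xi+Rt|\xi|^2)}\chi(|\xi|^2)\,d\xi\,dt$. If $|x|\notin[R/8,8R]$, then $|x+2Rt\xi|\gtrsim R+|x|$ on the support of the integrand, and we integrate by parts in $\xi$. If $|x|\approx R$, polar coordinates and the decay of the Fourier transform of surface measure give $|K(x)|\lesssim R^{-1}|x|^{-\frac{d-1}2}$.
\end{proof}

Let $\widetilde M_R[\phi]$ denote convolution with $K\one_{\{R/8\le|x|\le8R\}}$. By Young's inequality,
\begin{equation}\label{trunc}
\|M_R[\phi]-\widetilde M_R[\phi]\|_{p\to q}\lesssim_NR^{-N},\qquad 1\le p\le q\le\infty,\quad\phi\in\mathcal S_\circ.
\end{equation}

\begin{cor}\label{scale}
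Let $X_0$ be admissible or let $X_0=S$, and let $\phi\in\mathcal S_\circ$.

$(\mathrm I)$ The estimate \eqref{single} holds if $p\le q$, $\sigma(p,q)\ge0$ and $q_0<q\le\infty$.

$(\mathrm{II})$ If $(1/p,1/q)\in(X_0,(1,0))$, there is $\theta>0$ such that
\begin{equation}\label{gain}
\|M_R[\phi]h\|_q\lesssim(r/R)^\theta R^{\mu(p)}\|h\|_p
\end{equation}
whenever $h$ is supported in a ball of radius $r\ge1$.

Both statements remain true for $\widetilde M_R[\phi]$.
\end{cor}

\begin{proof}
At the point $S$, polar coordinates and the Stein--Tomas theorem \cite{St} give
\[
\|M_R[\phi]h\|_{q}\lesssim\int_0^\infty|\chi(t^2)\phi(R(t^2-1))|\,\|\widehat h(t\,\cdot)\|_{L^2(\mathbb S^{d-1})}\,dt .
\]
By the Cauchy--Schwarz inequality this is $O(R^{-1/2}\|h\|_2)$, which is \eqref{single}. If $h$ is supported in a ball of radius $r$, the trace inequality $\|\widehat h(t\,\cdot)\|_{L^2(\mathbb S^{d-1})}\lesssim r^{1/2}\|h\|_2$ (dual to \cite[Theorem 7.1.26]{Ho}) gives \eqref{gain} at $S$ with $\theta=1/2$.

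Lemma \ref{kernel} gives \eqref{single} at $(1,0)$. By interpolation and Proposition \ref{key}, \eqref{single} therefore holds on $(X_0,(1,0)]$. Interpolating this with \eqref{gain} at $S$ proves (II).

For the rest of (I), choose $\tilde p\le p$ with $\sigma(\tilde p,q)=0$, and tile $\R^d$ by cubes $Q$ of side $R$. The supports of the functions $\widetilde M_R[\phi](f\one_Q)$ have bounded overlap. By H\"older's inequality their $L^q$ norms are at most a constant times
\[
R^{\mu(\tilde p)}\|f\|_{L^{\tilde p}(Q)}\le R^{\mu(p)}\|f\|_{L^p(Q)}.
\]
Since $p\le q$, we may sum over $Q$. Finally, \eqref{trunc} lets us pass between $M_R$ and $\widetilde M_R$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

Throughout this section $X_0$ is admissible and $\mu_0=\mu(p_0)$. Note that $2<p_0\le q_0<\infty$, $-1/2<\mu_0\le0$ and $\sigma(p_0,q_0)=0$.

\subsection{Estimates with a loss}
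The second part of the following lemma is an off-diagonal form of Tao's passage from Bochner--Riesz to restriction estimates \cite{T99}.

\begin{lem}\label{loss}
Let $\e>0$. For $R\ge1$ and $\phi\in C_0^\infty((-2,2))$,
\begin{equation}\label{loss1}
\|\phi(R(|D|^2-1))\|_{p_0\to q_0}\lesssim R^{\mu_0+\e}\|\phi\|_{C^2}.
\end{equation}
If $\lambda\ge1$, $0<\delta\le1/2$, and $h$ is supported in $\{||\xi|^2-1|\le\delta\}$, then
\begin{equation}\label{loss2}
\|\F^{-1}h\|_{L^{q_0}(B_d(0,\lambda))}\lesssim\lambda^\e\delta^{1/p_0'}\|h\|_{p_0}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\e<1/2$, so that $\alpha=\mu_0+\e\in(-1/2,1/2)$. Set
\[
\phi_\alpha(v)=\int\phi''(w)\frac{(w-v)_+^{-\alpha}}{\Gamma(1-\alpha)}\,dw .
\]
This function vanishes for $v\ge2$, and $|\phi_\alpha(v)|\lesssim\|\phi\|_{C^2}(1+|v|)^{-2-\alpha}$. The beta integral and the identity $\phi(u)=\int\phi''(w)(w-u)_+dw$ give
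\[
\phi(R(|\xi|^2-1))=R^{1+\alpha}\int_0^3\phi_\alpha(R(t-1))\frac{(t-|\xi|^2)_+^\alpha}{\Gamma(1+\alpha)}\,dt .
\]
By admissibility and scaling, $\|(t-|D|^2)_+^\alpha\|_{p_0\to q_0}\lesssim t^{-1/2}$ for $0<t<3$. Integration in $t$ gives \eqref{loss1}.

The kernel of $\mathcal B^\alpha$ has the form $c|x|^{-\frac{d+1}2-\alpha}(\cos(|x|-\vartheta)+O(|x|^{-1}))$ for $|x|\ge1$, with $c\neq0$. Given $g$ on $\mathbb S^{d-1}$, take $R=10\lambda^{d+2}$ and
\[
f(t\omega)=e^{-it}t^{\alpha+\frac{3-d}2}\one_{[R,2R]}(t)g(\omega),\qquad\text{so that}\quad\|f\|_{p_0}\approx R^{1+\e}\|g\|_{p_0}.
\]
For $|x|\le\lambda$ we have $|x-t\omega|=t-x\cdot\omega+O(\lambda^2/R)$. Since $\int_R^{2R}e^{-2it}dt=O(1)$, it follows that
\[
\mathcal B^\alpha f(x)=\frac c2e^{-i\vartheta}R\,\widehat{g\,d\omega}(x)+O(\lambda^2\|g\|_1).
\]
Hence $\|\widehat{g\,d\omega}\|_{L^{q_0}(B_d(0,\lambda))}\lesssim\lambda^{(d+2)\e}\|g\|_{p_0}$. As $\e$ is arbitrary, polar coordinates and H\"older's inequality in the radial variable yield \eqref{loss2}.
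\end{proof}

\subsection{Rescaled caps}
For $0<\rho\le1$ put
\[
L_\rho\eta=(\rho\eta',\rho^2\eta_d-1),\qquad P_\rho(\eta)=|\eta'|^2-2\eta_d+\rho^2\eta_d^2,
\]
so that $|L_\rho\eta|^2-1=\rho^2P_\rho(\eta)$. We consider the multipliers
\begin{equation}\label{m}
m(\eta)=\phi(RP_\rho(\eta))\,b(\eta),\qquad R\ge1,\quad0<\rho\le\rho_*.
\end{equation}
Here $\phi\in C_0^\infty((-1,1))$, $b\in C_0^\infty((-1,1)^d)$ is fixed, and $\rho_*$ is a small constant. On $\Omega=(-2,2)^d$ we have $1\le|\partial_dP_\rho|\le|\nabla P_\rho|\lesssim1$. The level sets of $P_\rho$ in $\Omega$ are graphs over $\eta'$ with Hessian $I+O(\rho^2)$ and uniformly bounded derivatives. \emph{All constants below are independent of $R$ and $\rho$.}

\begin{lem}\label{unif}
Let $\e>0$ and $C_0\ge1$. For $m$ as in \eqref{m},
\begin{equation}\label{unif1}
\|m(D)\|_{p_0\to q_0}\lesssim R^{\mu_0+\e}.
\end{equation}
If $r\ge1$, $x\in\R^d$, and $h$ is supported in $\{\eta\in\Omega:|P_\rho(\eta)|\le C_0/r\}$, then
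\begin{equation}\label{unif2}
\|\F^{-1}h\|_{L^{q_0}(B_d(x,r))}\lesssim_{C_0}r^{\e-1/p_0'}\|h\|_{p_0}.
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{loss1} with $R\rho^{-2}$ in place of $R$ and change variables by $L_\rho$. Since $\sigma(p_0,q_0)=0$, for all $0<\rho\le1$ and $\phi\in C_0^\infty((-2,2))$ we get
\begin{equation}\label{resc}
\|\phi(RP_\rho(D))\|_{p_0\to q_0}\lesssim\rho^{-(d+1)(\frac1{p_0}-\frac1{q_0})}(R\rho^{-2})^{\mu_0+\e}\|\phi\|_{C^2}=\rho^{-2\e}R^{\mu_0+\e}\|\phi\|_{C^2}.
\end{equation}
This proves \eqref{unif1} if $\rho\ge\rho_0:=R^{-1/2}$. Otherwise $RP_\rho=RP_{\rho_0}-\tau\eta_d^2$ with $0<\tau<1$. By Fourier inversion in $\eta$,
\[
\phi(u-\tau\eta_d^2)b(\eta)=\int a_y(u)e^{iy\cdot\eta}dy,\qquad a_y\in C_0^\infty((-2,2)),\quad\|a_y\|_{C^2}\lesssim(1+|y|)^{-d-1}.
\]
Thus $m(D)$ is an integral of translates of the operators $a_y(RP_{\rho_0}(D))$, and \eqref{resc} with $\rho=\rho_0$ gives \eqref{unif1}.

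In \eqref{unif2} we may take $x=0$, by modulation. We may also take $r$ large, since otherwise H\"older's inequality suffices. If $\rho<r^{-1/2}$, then $|P_\rho-P_{r^{-1/2}}|\le4/r$ on $\Omega$. After replacing $C_0$ by $C_0+4$ we may therefore assume $\rho\ge r^{-1/2}$. Apply \eqref{loss2} to $h\circ L_\rho^{-1}$ with $\delta=C_0\rho^2/r$ and $\lambda=r\rho^{-2}\le r^2$. This bounds the left side of \eqref{unif2} by a constant times
\[
\rho^{-(d+1)/q_0'}\,r^{2\e}\,(\rho^2/r)^{1/p_0'}\,\rho^{(d+1)/p_0}\|h\|_{p_0}.
\]
The total power of $\rho$ is $-\sigma(p_0,q_0)=0$.
\end{proof}

\subsection{Removal of the loss}
On a sparse family of balls, the loss $R^\e$ in \eqref{unif1} can be replaced by a small power of the radius.

\begin{lem}\label{sparse}
Let $1\le r\le R^{1/2}$, and let $\{x_k\}$ be a set of at most $n$ points with $|x_k-x_l|\ge n^2r^{2d}$ for $k\ne l$. Then, for every $\e>0$,
\[
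\|m(D)f\|_{L^{q_0}(\bigcup_kB_d(x_k,r))}\lesssim r^\e R^{\mu_0}\|f\|_{p_0}.
\]
\end{lem}

\begin{proof}
Choose $\psi\in\mathcal S(\R^d)$ with $|\psi|\ge1$ on $B_d(0,1)$ and $\supp\widehat\psi\subset B_d(0,1)$. Put $\psi_k=\psi((\cdot-x_k)/r)$ and $W_kf=\psi_k\,m(D)f$. We claim that
\begin{equation}\label{claim}
\Big(\sum_k\|\widehat{W_kf}\|_p^p\Big)^{1/p}\lesssim r^{1/p'}R^{\mu(p)}\|f\|_p,\qquad2\le p\le\infty.
\end{equation}
The function $\widehat{W_kf}$ is supported within distance $1/r$ of $\supp m$, so \eqref{unif2} gives
\[
\|m(D)f\|_{L^{q_0}(B_d(x_k,r))}\lesssim r^{\e-1/p_0'}\|\widehat{W_kf}\|_{p_0}.
\]
Since $p_0\le q_0$, the lemma follows from \eqref{claim} with $p=p_0$. By interpolation it is enough to prove \eqref{claim} for $p=2$ and $p=\infty$.

Let $p=2$. On the Fourier side $W_k$ has kernel $(2\pi)^{-d}\widehat{\psi_k}(\xi-\eta)m(\eta)$. The integral of its modulus in $\xi$ is $O(1)$, and the integral in $\eta$ is $O(r^d\,r^{1-d}R^{-1})$. Schur's test gives $\|W_k\|_{2\to2}^2\lesssim r/R$. For $k\ne l$ the kernel of $W_kW_l^*$ is $\psi_k(x)K(x-y)\overline{\psi_l(y)}$, where $K=\F^{-1}(|m|^2)$. Stationary phase on the level sets of $P_\rho$ shows that $|K(x)|\lesssim R^{-1}(1+|x|)^{-1/2}$. We also have
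\[
(1+|x-y|)^{-1}\le\frac r{|x_k-x_l|}\Big(1+\frac{|x-x_k|}r\Big)\Big(1+\frac{|y-x_l|}r\Big).
\]
So the Hilbert--Schmidt norm of $W_kW_l^*$ is $O(R^{-1}r^{d+\frac12}|x_k-x_l|^{-\frac12})=O(r/(nR))$. Therefore
\[
\sum_k\|W_kf\|_2^2\le\Big(\sup_k\sum_l\|W_kW_l^*\|_{2\to2}\Big)\|f\|_2^2\lesssim\frac rR\|f\|_2^2 ,
\]
which is \eqref{claim} for $p=2$.

For $p=\infty$ it suffices to show that, uniformly in $\xi$,
\begin{equation}\label{L1}
\big\|\F^{-1}\big(r^d\,\widehat\psi(r(\xi-\cdot))\,m\big)\big\|_1\lesssim rR^{\frac{d-1}2}.
\end{equation}
A smooth partition of unity in $\eta'$ at scale $R^{-1/2}$ splits $\widehat\psi(r(\xi-\eta))m(\eta)$ into $O((R^{1/2}/r)^{d-1})$ pieces. Let $c$ be a point in the support of one piece, and write
\[
\eta=c+R^{-1/2}v+R^{-1}te_d,\qquad v\perp\nabla P_\rho(c).
\]
Then $RP_\rho(\eta)$ is a polynomial in $(v,t)$ with bounded coefficients, and $|v|+|t|\lesssim1$ on the support of the piece. As $r\le R^{1/2}$, the piece has bounded derivatives in $(v,t)$. Its inverse Fourier transform thus has $L^1$ norm $O(1)$, and summation over the pieces gives \eqref{L1}.
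\end{proof}

\begin{lem}\label{removal}
If $q_0<q<\infty$, then $\|m(D)\|_{p_0\to q}\lesssim R^{\mu_0}$.
\end{lem}

\begin{proof}
Normalize $R^{\mu_0}\|f\|_{p_0}=1$. For $w\in\Z^d$ let $Q_w=w+[0,1)^d$ and $c_w=\|m(D)f\|_{L^{q_0}(Q_w)}$. We first show that, for every $\e>0$ and every $Z\subset\Z^d$ with $n\ge2$ elements,
\begin{equation}\label{count}
\|c\|_{\ell^{q_0}(Z)}\lesssim n^\e .
\end{equation}
Fix an integer $k>2/\e$. Define $r_0=d$ and $r_i=2n^2(3r_{i-1})^{2d}$ for $1\le i\le k$. Then $r_k\le n^C$ with $C=C(k,d)$. If $R^{1/2}<r_k$, then \eqref{count} follows from \eqref{unif1}.

Otherwise we use the covering argument of \cite{T99}. Put $w\in Z$ in $Z_i$ if $i$ is the least index in $\{1,\dots,k\}$ with $\#(Z\cap B_d(w,r_i))\le n^{i/k}$. For such $w$ we also have $\#(Z\cap B_d(w,r_{i-1}))\ge n^{(i-1)/k}$. Let $Y_i$ be a maximal $2r_{i-1}$-separated subset of $Z_i$. The balls $B_d(y,r_{i-1})$, $y\in Y_i$, are disjoint. Hence, for each $y\in Y_i$, the ball $B_d(y,r_i/2)$ contains at most $n^{1/k}$ points of $Y_i$. A greedy coloring then divides $Y_i$ into at most $n^{1/k}$ sets, each of which is $r_i/2$-separated.

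Lemma \ref{sparse} applies to each of these sets with $r=3r_{i-1}$, and the balls $B_d(y,3r_{i-1})$, $y\in Y_i$, cover the cubes $Q_w$, $w\in Z_i$. So $\|c\|_{\ell^{q_0}(Z)}\lesssim kn^{1/k}n^{C\e'}$ for every $\e'>0$, which proves \eqref{count}.

By \eqref{count}, the $n$-th largest of the numbers $c_w$ is $O(n^{\e-1/q_0})$. Thus $\|c\|_{\ell^q}\lesssim1$. Since $m(D)f$ is reproduced by convolution with a fixed Schwartz function,
\[
\|m(D)f\|_{L^\infty(Q_w)}\lesssim\sum_{w'}(1+|w-w'|)^{-d-1}c_{w'} .
\]
It follows that $\|m(D)f\|_q\lesssim\|c\|_{\ell^q}\lesssim1$.
\end{proof}

\subsection{Bilinear estimates}
We use Tao's bilinear theorem for elliptic surfaces.

\begin{thm}[\cite{T03}]\label{tao}
Let $q>2(d+2)/d$ and $a>0$. There are $N$ and $\e_0>0$ with the following property. If $\psi(0)=0$, $\nabla\psi(0)=0$ and $\|\psi-|\cdot|^2/2\|_{C^N([-1,1]^{d-1})}\le\e_0$, then
\[
\Big\|\prod_{i=1,2}\int_{[-1,1]^{d-1}}e^{i(x'\cdot\eta'+x_d\psi(\eta'))}h_i(\eta')\,d\eta'\Big\|_{q/2}\lesssim\|h_1\|_2\|h_2\|_2
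\]
uniformly in $\psi$, whenever $\dist(\supp h_1,\supp h_2)\ge a$.
\end{thm}

Let $\mathcal O$ be the set of $(x,y)$ with $1/p_0<x<1/2$ and $y>0$ which lie strictly below the segment from $X_0$ to $(\frac12,\frac d{2(d+2)})$. Since $\frac d{d+2}>\frac{d-1}{d+1}$, this open set contains $(X_0,S)$.

\begin{lem}\label{bil}
Let $(1/p,1/q)\in\mathcal O$, $a>0$, and let $\rho_*$ be small enough. Let $m_1,m_2$ be given by \eqref{m} with the same $R$ and $\rho$, and with cutoffs $b_1,b_2$. Assume that the projections of $\supp b_1$ and $\supp b_2$ to the $\eta'$-space are at distance at least $a$, or else that $R\le40$. Then
\[
\|m_1(D)f_1\,m_2(D)f_2\|_{q/2}\lesssim R^{2\mu(p)}\|f_1\|_p\|f_2\|_p .
\]
\end{lem}

\begin{proof}
For $R\le40$ use the inequalities of H\"older and Young. In the separated case, note that $|\eta_d-\psi_\rho(\eta')|\lesssim1/R$ on $\supp m_i$, where
\[
\psi_\rho(\eta')=\rho^{-2}\big(1-\sqrt{1-\rho^2|\eta'|^2}\big)=|\eta'|^2/2+O(\rho^2)\quad\text{in }C^N.
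\]
Write $m_i(D)f_i$ as an integral over the surfaces $\eta_d=\psi_\rho(\eta')+u_i$, $|u_i|\lesssim1/R$. Minkowski's inequality, Theorem \ref{tao}, the Cauchy--Schwarz inequality in $u_1,u_2$ and Plancherel's theorem give the bound $R^{-1}\|f_1\|_2\|f_2\|_2$ for every $q>2(d+2)/d$. This is the asserted inequality with $p=2$. For $p=p_0$ and $q>q_0$ the inequality follows from Lemma \ref{removal}. Bilinear interpolation completes the proof.
\end{proof}

\subsection{Summation over the angular scales}
We first take $\phi\in C_0^\infty((-1,1))$ and $(1/p,1/q)\in(X_0,S)$, and show that $u=\phi(R(|D|^2-1))f$ satisfies
\begin{equation}\label{weak}
\|u\|_{q,\infty}\lesssim R^{\mu(p)}\|f\|_p .
\end{equation}
We may assume that $R$ is large. By a partition of unity and rotation, we may also assume $\supp\widehat f\subset B_d(-e_d,2^{-j_0})$, where $j_0$ is a large constant.

Put $C_1=40\sqrt d$ and $\rho_j=C_12^{-j}$, and define $J>j_0$ by $10\le R\rho_J^2<40$. Consider the dyadic cubes $Q\subset[-2^{-j_0},2^{-j_0})^{d-1}$ of side $2^{-j}$, and call two of them adjacent if their closures meet. For $j_0<j<J$ write $Q\sim\widetilde Q$ if the cubes are not adjacent but their parents are. For $j=J$ write $Q\sim\widetilde Q$ whenever their parents are adjacent. Let $f_Q$ and $u_Q$ be obtained by multiplying $\widehat f$ and $\widehat u$ by $\one_Q(\xi')$. Then
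\[
u^2=\sum_{j_0<j\le J}G_j,\qquad G_j=\sum_{Q\sim\widetilde Q\text{ of side }2^{-j}}u_Qu_{\widetilde Q}.
\]

Fix such a pair and write $\rho=\rho_j$. The set $\{\xi:\xi'\in Q\cup\widetilde Q,\ \xi_d<0,\ ||\xi|^2-1|\le1/R\}$ meets the sphere and has diameter at most $\rho/4$. Rotate one of its points on the sphere to $-e_d$, and substitute $\xi=L_\rho\eta$. The multiplier becomes $\phi(R\rho^2P_\rho(\eta))$. On the Fourier supports of the two factors we have $|\eta'|\le1/4$ and $\rho^2|\eta_d|\le1$, and therefore $|\eta_d|\le|\eta'|^2+|P_\rho(\eta)|\le1/4$. If $j<J$, points $\eta,\tilde\eta$ of the two supports satisfy
\[
\rho/C_1\le\rho|\eta'-\tilde\eta'|+\rho^2/2,\qquad\text{so that}\quad|\eta'-\tilde\eta'|\ge2a,\quad a:=\frac1{4C_1}.
\]
Insert a fixed finite partition of unity on $[-1/2,1/2]^d$ whose members have supports of diameter at most $a/2$. Lemma \ref{bil}, with $R\rho^2$ in place of $R$, applies to each nonzero term. Undoing the change of variables and using \eqref{sigma}, we get for $(1/p,1/\tilde q)\in\mathcal O$
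\begin{align}
\|u_Qu_{\widetilde Q}\|_{\tilde q/2}&\lesssim\big(\rho^{(d+1)(\frac1p-\frac1{\tilde q})}(R\rho^2)^{\mu(p)}\big)^2\|f_Q\|_p\|f_{\widetilde Q}\|_p\notag\\
&\approx2^{-2j\sigma(p,\tilde q)}R^{2\mu(p)}\|f_Q\|_p\|f_{\widetilde Q}\|_p .\label{pair}
\end{align}

The Fourier transform of $u_Qu_{\widetilde Q}$ is supported where $\xi'\in Q+\widetilde Q$. For fixed $j$, the doubles of these cubes have bounded overlap. Interpolation between $L^1$, $L^2$ and $L^\infty$ (\cite[Lemma 6.1]{TVV}) gives
\[
\|G_j\|_{\tilde q/2}\lesssim\Big(\sum_{Q\sim\widetilde Q}\|u_Qu_{\widetilde Q}\|_{\tilde q/2}^s\Big)^{1/s},\qquad s=\min\{\tilde q/2,(\tilde q/2)'\}.
\]
We also have $\sum_Q\|f_Q\|_p^p\lesssim\|f\|_p^p$. Indeed, for smooth cutoffs this follows by interpolation between $p=2$ and $p=\infty$, and the $\one_Q$ are uniformly bounded $L^p$ multipliers.

On $(D,S)$ we have $p<q$ and $1/p+1/q>1/2$. Hence $p\le2s$ when $\tilde q$ is close to $q$, and \eqref{pair} yields
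\[
\|G_j\|_{\tilde q/2}\lesssim2^{-2j\sigma(p,\tilde q)}A,\qquad A=R^{2\mu(p)}\|f\|_p^2 .
\]
We use this for the two exponents given by $1/q_\pm=1/q\pm\tau$, with $\tau>0$ small. Put $\e=2(d+1)\tau$. For every $n\in\Z$,
\[
\Big\|\sum_{j\le n}G_j\Big\|_{q_+/2}\lesssim2^{\e n}A,\qquad\Big\|\sum_{j>n}G_j\Big\|_{q_-/2}\lesssim2^{-\e n}A .
\]
Thus $u^2$ has norm $O(A)$ in $(L^{q_+/2},L^{q_-/2})_{\frac12,\infty}=L^{q/2,\infty}$. This summation device is due to Bourgain \cite{B}. We have proved \eqref{weak} on the open segment $(X_0,S)$. Since $p\le q$ there, the Marcinkiewicz theorem upgrades \eqref{weak} to the strong type bound.

Finally let $\phi\in\mathcal S(\R)$. We may assume $R\ge4$. Choose $\zeta\in C_0^\infty((-1,1))$ with $\sum_k\zeta(\cdot-k)=1$. Put $t_k=1+k/R$ and $\phi_k(v)=\zeta(v)\phi(v+k)\chi(t_k+v/R)$. Then
\[
M_R[\phi]=\sum_{k:\ t_k\approx1}\phi_k\big(Rt_k(t_k^{-1}|D|^2-1)\big).
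\]
The functions $(1+k^2)\phi_k$ are supported in $(-1,1)$ and form a bounded set. By a dilation, the $k$-th term has norm $O((1+k^2)^{-1}R^{\mu(p)})$. This proves Proposition \ref{key}.\qed

\section{Sums of operators supported on dyadic annuli}\label{sec:sum}

In this section $1<p<q<\infty$, and $I$ is a finite set of positive integers. For $j\in I$, $T_j$ is convolution with a bounded function supported in $\{2^{j-3}\le|x|\le2^{j+3}\}$. No constant depends on $I$.

\subsection{Reduction to chains}
A \emph{chain} in a cube $W$ consists of a point $x_*$, a set $I'\subset I$, and measurable sets
\[
U_j,V_j\subset W\cap B_d(x_*,2^{j+6}\sqrt d),\qquad\dist(U_j,V_j)\ge2^{j-4},\qquad j\in I'.
\]
For each $j$, one of $U_j$, $V_j$ is at distance at least $2^{j-5}$ from $x_*$. We can therefore split $I'=I_1\cup I_2$ so that
\begin{equation}\label{overlap}
\sum_{j\in I_1}\one_{U_j}\lesssim\one_W,\qquad\sum_{j\in I_2}\one_{V_j}\lesssim\one_W .
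\end{equation}

\begin{lem}\label{chain}
Let $f\in L^p$ and $g\in L^{q'}$. Suppose that for every cube $W$ and every chain in $W$,
\begin{equation}\label{hyp}
\sum_{j\in I'}|\langle T_j(f\one_{U_j}),g\one_{V_j}\rangle|\le A\|f\|_{L^p(W)}\|g\|_{L^{q'}(W)}.
\end{equation}
Then $\sum_{j\in I}|\langle T_jf,g\rangle|\lesssim A\|f\|_p\|g\|_{q'}$.
\end{lem}

\begin{proof}
Normalize $\|f\|_p=\|g\|_{q'}=1$ and let $d\nu=(|f|^p+|g|^{q'})dx$. For each $j$, tile $\R^d$ by cubes of diameter $2^{j-5}$, and expand $\langle T_jf,g\rangle$ into the terms $\langle T_j(f\one_U),g\one_V\rangle$, where $U,V$ are tiles. Only pairs with $2^{j-4}\le\dist(U,V)\le2^{j+3}$ contribute. For these, $U\cup V$ has diameter less than $2^{j+5}/3$.

We use the familiar shifted dyadic grids
\[
\{2^i([0,1)^d+w+(-1)^it):i\in\Z,\ w\in\Z^d\},\qquad t\in\{0,1/3\}^d.
\]
Two cubes of one grid are nested or disjoint. A set of diameter less than $2^i/3$ lies in a cube of side $2^i$ of one of the grids. Assign each contributing pair at scale $j$ to such a cube of side $2^{j+5}$ which contains it. A cube receives $O(1)$ pairs. After splitting the sum into $O(1)$ parts, we may assume that only one grid occurs and that each cube receives at most one pair.

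For $k\ge0$ let $\mathcal C_k$ be the family of cubes $W$ which have received a pair and satisfy $2^{-k}<\nu(W)\le2^{1-k}$. Cubes with $\nu(W)=0$ contribute nothing. The maximal cubes of $\mathcal C_k$ are disjoint, so there are at most $2^{k+1}$ of them.

A maximal cube $W$ cannot contain two disjoint members of $\mathcal C_k$, since this would force $\nu(W)>2^{1-k}$. The members of $\mathcal C_k$ inside $W$ are therefore nested, and they have distinct sizes. If $x_*$ is a point of the smallest one, their pairs form a chain in $W$. By \eqref{hyp} the whole sum is at most
\[
A\sum_{k\ge0}2^{k+1}\,2^{(1-k)(\frac1p+\frac1{q'})}.
\]
The series converges because $1/p+1/q'>1$.
\end{proof}

\begin{prop}\label{sum}
With $s=\min\{p',q\}$ we have
\[
\Big\|\sum_{j\in I}T_j\Big\|_{p\to q}\lesssim\Big(\sum_{j\in I}\|T_j\|_{p\to q}^s\Big)^{1/s}.
\]
\end{prop}

\begin{proof}
Let $a_j=\|T_j\|_{p\to q}$. The left side of \eqref{hyp} is at most
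\[
\|g\|_{L^{q'}(W)}\sum_{j\in I_1}a_j\|f\|_{L^p(U_j)}+\|f\|_{L^p(W)}\sum_{j\in I_2}a_j\|g\|_{L^{q'}(V_j)}.
\]
By H\"older's inequality and \eqref{overlap}, \eqref{hyp} holds with $A\approx\|a\|_{\ell^{p'}}+\|a\|_{\ell^q}$.
\end{proof}

\subsection{Sums on the critical line}

\begin{prop}\label{line}
Let $X_0$ be admissible or let $X_0=S$, and let $(1/p,1/q)\in(X_0,(1,0))$. Let $\{\phi_j\}\subset\mathcal S_\circ$ be bounded in $\mathcal S(\R)$, and put
\[
T=\sum_{j\in I}a_j2^{-j\mu(p)}M_{2^j}[\phi_j].
\]
Then
\begin{align}
\|Tf\|_q&\lesssim\|a\|_{\ell^{p'}}\|f\|_p,\label{line1}\\
\|Tf\|_q&\lesssim\|a\|_{\ell^\infty}\|f\|_{p,1}.\label{line2}
\end{align}
\end{prop}

\begin{proof}
By \eqref{trunc} we may replace $T$ by the sum of the operators $T_j=a_j2^{-j\mu(p)}\widetilde M_{2^j}[\phi_j]$. On our segment $1<p<q<\infty$ and $p'<q$. So \eqref{line1} follows from Corollary \ref{scale} and Proposition \ref{sum}.

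For \eqref{line2} we may take $\|a\|_{\ell^\infty}=1$ and $f=\one_F$ with $|F|<\infty$. By Lemma \ref{chain} it suffices to verify \eqref{hyp} with $A\lesssim1$. Fix a chain in $W$ and put $v_0=|F\cap W|$. By H\"older's inequality and \eqref{overlap}, it is enough to prove
\begin{equation}\label{two}
\Big(\sum_{j\in I_2}\|T_j\one_{F\cap U_j}\|_q^q\Big)^{1/q}\lesssim v_0^{1/p},\qquad
\Big\|\sum_{j\in I_1}|T_j\one_{F\cap U_j}|\Big\|_q\lesssim v_0^{1/p}.
\end{equation}

Let $A_0=B_d(x_*,1)$ and $A_i=B_d(x_*,2^i)\setminus B_d(x_*,2^{i-1})$ for $i\ge1$. The set $U_j$ meets $A_i$ only if $i\le j+C$, so \eqref{gain} gives
\[
\|T_j\one_{F\cap U_j}\|_q\lesssim\sum_{0\le i\le j+C}2^{-\theta(j-i)}|F\cap W\cap A_i|^{1/p}.
\]
As a sequence in $j$, the right side has $\ell^p$ norm $O(v_0^{1/p})$. Since $p<q$, the first inequality in \eqref{two} follows.

For the second, fix $l\ge0$, put $v=2^{-l}v_0$, and let $J_l=\{j\in I_1:v/2<|F\cap U_j|\le v\}$. By \eqref{overlap}, $\#J_l\lesssim2^l$. Write $h_j=|T_j\one_{F\cap U_j}|$. We show that
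\begin{equation}\label{block}
\Big\|\sum_{j\in J_l}h_j\Big\|_q\lesssim v^{1/p}(\#J_l)^{1/q}\lesssim2^{-l(\frac1p-\frac1q)}v_0^{1/p},
\end{equation}
which can be summed in $l$. The argument is a dyadic interpolation of the kind used in \cite{HNS}.

Take $\tau>0$ small, and set $1/p_\pm=1/p\pm\tau$ and $1/q_\pm=1/q\mp\frac{d-1}{d+1}\tau$. Corollary \ref{scale} gives $\|T_j\|_{p_\pm\to q_\pm}\lesssim2^{\mp d\tau j}$. Hence, for $j\in J_l$,
\[
\|h_j\|_{q_\pm}\lesssim v^{\frac1p}w_j^{\frac1{q_\pm}-\frac1q},\qquad w_j=(2^{dj}/v)^{\frac{d+1}{d-1}}.
\]
Let $\lambda_j=v^{1/p}w_j^{-1/q}$. For $n\in\Z$ let $h_{j,n}$ be the part of $h_j$ where $2^n\lambda_j\le h_j<2^{n+1}\lambda_j$. Then
\[
\|h_{j,n}\|_q^q\lesssim(2^n\lambda_j)^{q-q_\pm}\|h_j\|_{q_\pm}^{q_\pm}\lesssim2^{n(q-q_\pm)}v^{q/p}.
\]
Since $q_-<q<q_+$, we get $\|h_{j,n}\|_q\lesssim2^{-c|n|}v^{1/p}$ for some $c>0$. The $\lambda_j$ form a geometric sequence with a fixed ratio less than $1$, so $\sum_jh_{j,n}\lesssim\max_jh_{j,n}$ pointwise. Thus
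\[
\Big\|\sum_{j\in J_l}h_{j,n}\Big\|_q\lesssim2^{-c|n|}v^{1/p}(\#J_l)^{1/q},
\]
and summation in $n$ proves \eqref{block}.
\end{proof}

\section{Resolvent estimates: Proofs of the upper bounds}\label{sec:upper}

\subsection{Reduction}\label{red}
All the estimates are invariant under scaling and under $z\mapsto\bar z$. Let $(1/p,1/q)\in\mathcal R_0$. By \cite[Section 4.1]{KL}, the resolvent is uniformly bounded from $L^p$ to $L^q$ when $|z|=1$ and $z$ stays away from $1$. For $z$ near $1$ the same is true of the multiplier $(1-\chi(|\xi|^2))(|\xi|^2-z)^{-1}$, which is uniformly a symbol of order $-2$. It therefore suffices to estimate
\[
\mathcal M_\delta=\frac{\chi(|D|^2)}{|D|^2-1-i\delta},\qquad0<\delta\ll1 .
\]
From here on we do not need $(1/p,1/q)\in\mathcal R_0$.

Choose $\beta_0,\beta\in C_0^\infty(\R)$ with $\supp\beta\subset\{1/2\le|t|\le2\}$ and $\beta_0+\sum_{j\ge1}\beta(2^{-j}\cdot)=1$. Insert this partition into the identity $(u-i\delta)^{-1}=i\int_0^\infty e^{-itu-\delta t}dt$. We obtain
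\begin{equation}\label{decomp}
\mathcal M_\delta=\mathcal N_\delta+\sum_{j\ge1}a_j2^jM_{2^j}[\phi_j],
\end{equation}
where
\[
a_j=(1+2^j\delta)^{-d},\qquad\phi_j(u)=\frac i{a_j}\int_0^\infty e^{-itu}\beta(t)e^{-2^j\delta t}dt.
\]
The $\phi_j$ belong to $\mathcal S_\circ$ and are bounded in $\mathcal S(\R)$ uniformly in $j$ and $\delta$. The multiplier of $\mathcal N_\delta$ is bounded in $C_0^\infty(\R^d)$, so $\|\mathcal N_\delta\|_{p\to q}\lesssim1$ for all $p\le q$. Applied to a Schwartz function, the series converges pointwise. By Fatou's lemma we need only bound its partial sums.

\subsection{Proof of Theorem \ref{main}}
On $\mathcal U$ we have $0<1+\mu(p)=\frac{d+1}2-\frac dp<d$. By \eqref{decomp} and Corollary \ref{scale},
\[
\|\mathcal M_\delta\|_{p\to q}\lesssim1+\sum_{j\ge1}2^{j(1+\mu(p))}(1+2^j\delta)^{-d}\lesssim\delta^{-1-\mu(p)}\le\delta^{-\gamma_{p,q}}.
\]
Duality gives the estimate on $\mathcal U'$. If $X\in(X_0,B)$, then $X\in\mathcal U$. By \eqref{sigma}, the bound at $X$ and $X'$ reads
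\[
\|\mathcal M_\delta\|_{p\to q}\lesssim\delta^{-1+\frac{d+1}2(\frac1p-\frac1q)}.
\]
By Plancherel's theorem this also holds at $H$, and so by interpolation it holds on $[H,X,X']$. The right side is at most $\delta^{-\gamma_{p,q}}$. The matching lower bounds are \cite[Proposition 1.3]{KL}.

Suppose now that $X_0=D$. On $\mathcal R_3$ we have $y<\frac{d-1}{d+1}(1-y)$, that is, $y<\frac{d-1}{2d}$. Hence $\mathcal R_3\subset\mathcal U$. Every point of $\mathcal R_2\setminus\{H\}$ lies on a segment $[X,X']$ with $X\in(D,B)$, so $\mathcal R_2\subset\mathcal V$. This gives Conjecture \ref{conj}.\qed

\subsection{Proof of the upper bounds in Theorem \ref{edge}}
The point $B$ lies in $(S,(1,0))$, and there $\mu(p)=-1$ and $p'=\frac{2d}{d-1}$. We apply Proposition \ref{line} with $X_0=S$, which needs no hypothesis, to \eqref{decomp}. Since $\|a\|_{\ell^\infty}\le1$ and $\sum_ja_j^{p'}\lesssim\log(1/\delta)$, we find that
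\[
\|\mathcal M_\delta f\|_q\lesssim\big(\log\tfrac1\delta\big)^{\frac{d-1}{2d}}\|f\|_p,\qquad\|\mathcal M_\delta f\|_q\lesssim\|f\|_{p,1}\qquad\text{at }B.
\]
The second bound gives \eqref{atB}, and its dual gives \eqref{atB'}. The multiplier has compact support, so Bernstein's inequality extends the first bound to $[B,E]$. Duality extends it to $[B',E']$.\qed

\subsection{Proof of Theorem \ref{neg}}
The distribution $(-u)_+^{-\alpha}/\Gamma(1-\alpha)$ on $\R$ is the Fourier transform of a distribution $h$ which is homogeneous of degree $\alpha-1$. In particular, $h$ is smooth away from the origin. Decomposing $h$ by means of $\beta_0$ and $\beta$, we get
\[
\mathcal B^{-\alpha}=\mathcal N+\sum_{j\ge1}2^{j\alpha}M_{2^j}[\phi],\qquad\phi=\widehat{\beta h}\in\mathcal S_\circ .
\]
Here $\mathcal N$ has a multiplier in $C_0^\infty(\R^d)$, and the series converges pointwise on Schwartz functions.

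The point $Q_\alpha$ lies in $(X_0,(1,0))$, and there $\mu(p)=-\alpha$. So \eqref{line2} gives the estimate at $Q_\alpha$, and duality gives the one at $Q'_\alpha$. The Marcinkiewicz theorem yields the strong type on $(Q_\alpha,Q'_\alpha)$, which lies on the line $x-y=\frac{2\alpha}{d+1}$. For every $(x,y)\in\mathcal P_\alpha$ this open segment contains a point $(x_1,y_1)$ with $x_1\le x$ and $y_1\ge y$. Bernstein's inequality now gives all of $\mathcal P_\alpha$.\qed

\section{Lower bounds on the edges}\label{sec:lower}

We complete the proof of Theorem \ref{edge}. Testing on $(-\Delta-z)u$, with a fixed nonzero $u\in\mathcal S(\R^d)$, shows that $\|(-\Delta-z)^{-1}\|_{p\to q}\gtrsim1$ for $|z|=1$. By Section \ref{red} and duality, it remains to prove that, for small $\delta$,
\begin{equation}\label{lower}
\|\mathcal M_\delta\|_{p\to q}\gtrsim\big(\log\tfrac1\delta\big)^{1/q},\qquad q=\frac{2d}{d-1}.
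\end{equation}
Let $z=1+i\delta$, and fix $f\in\mathcal S(\R^d)$ with $\widehat f=1$ on $B_d(0,2)$. Then
\[
\mathcal M_\delta f=G_z-\F^{-1}\Big(\frac{1-\chi(|\xi|^2)}{|\xi|^2-z}\Big),\qquad
G_z(x)=\frac i4\Big(\frac{\sqrt z}{2\pi|x|}\Big)^{\frac{d-2}2}H^{(1)}_{\frac{d-2}2}(\sqrt z|x|),
\]
where $G_z$ is the resolvent kernel and $0<\operatorname{Im}\sqrt z\le\delta$. By integration by parts, the subtracted term is $O(|x|^{-d})$ for $|x|\ge1$, uniformly in $\delta$. The asymptotic formula for the Hankel function gives $|G_z(x)|\approx|x|^{-\frac{d-1}2}e^{-|x|\operatorname{Im}\sqrt z}$ for large $|x|$. Hence
\[
|\mathcal M_\delta f(x)|^q\gtrsim|x|^{-d},\qquad C\le|x|\le1/\delta,
\]
and integration gives \eqref{lower}.\qed

\section{Sharp estimates for the fractional Laplacian}\label{sec:frac}

Let $0<s<d$. Define $\mathcal R_0^s$ as $\mathcal R_0$, with $\frac2d$ and $\frac{d-2}d$ replaced by $\frac sd$ and $\frac{d-s}d$. Put
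\[
\kappa^s_{p,q}(z)=|z|^{-1+\frac ds(\frac1p-\frac1q)}\Lambda(z)^{\gamma_{p,q}}.
\]

\begin{thm}\label{frac}
Let $(1/p,1/q)\in\mathcal R_0^s$ and $z\in\C\setminus[0,\infty)$.

$(\mathrm I)$ On $[B,E]\cup[B',E']$ we have
\[
\|((-\Delta)^{s/2}-z)^{-1}\|_{p\to q}\approx\kappa^s_{p,q}(z)(1+\log\Lambda(z))^{\frac{d-1}{2d}}.
\]
The $L^{p,1}$--$L^q$ norm at $B$ and the $L^p$--$L^{q,\infty}$ norm at $B'$ are $O(\kappa^s_{p,q}(z))$.

$(\mathrm{II})$ If $X_0$ is admissible, then $\|((-\Delta)^{s/2}-z)^{-1}\|_{p\to q}\approx\kappa^s_{p,q}(z)$ on $\mathcal U\cup\mathcal U'\cup\mathcal V$.
\end{thm}

\begin{proof}
The reduction in the proof of \cite[Theorem 6.2]{KL} leaves us with the multiplier $\chi(|\xi|^2)(|\xi|^s-\zeta^{s/2})^{-1}$, where $\zeta=1+i\delta$ and $\delta>0$ is small. With $t=|\xi|^2$, this is the multiplier of $\mathcal M_\delta$ times
\[
\frac{t-\zeta}{t^{s/2}-\zeta^{s/2}}=\Big(\frac s2\int_0^1\big(\zeta+\tau(t-\zeta)\big)^{\frac s2-1}d\tau\Big)^{-1}.
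\]
This factor and its reciprocal are smooth on $[1/4,4]$, uniformly in $\delta$. So each of the two operators is the other composed with convolution by a kernel of bounded $L^1$ norm. The upper bounds now follow from Section \ref{sec:upper}, and the lower bound in (I) follows from \eqref{lower}. The lower bound by $\kappa^s_{p,q}(z)$ is proved in \cite[Section 6]{KL}.
\end{proof}

In particular, (II) with $X_0=D$ and the uniform estimates in \cite[Theorem 6.2]{KL} show that the Bochner--Riesz conjecture also implies \cite[Conjecture 3]{KL}.

\end{document}
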